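\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Two and a half dimensional Hall-magnetohydrodynamics system]{Divergence of the Ohmic dissipation rate at singular times of the two and a half dimensional Hall-magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B44; 35B60; 76W05}
\keywords{Backward uniqueness; Critical spaces; Hall-magnetohydrodynamics system; Regularity criteria; Whistler waves.}

\begin{abstract}
It is not known if smooth solutions to the $2\frac12$-dimensional Hall-magnetohydrodynamics system can break down. We prove that if one does, then the $L^2$-norm of its current density tends to infinity. This norm is critical for the Hall term, and its square is the rate of Ohmic dissipation in the energy identity. Thus a bound of any size along a single sequence of times rules out blow-up. More generally, if the magnetic field is bounded in $\dot B^1_{2,\infty}$ along one sequence, then there are finitely many singular points and the final magnetic field is discontinuous at each of them. The proof has two new ingredients: a backward uniqueness theorem in exterior domains for the quasilinear electron magnetohydrodynamics system, proved without Carleman inequalities, and the use of whistler dispersion to exclude singular points at which the mean field is large.
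\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from physics and mathematics}

At scales below the ion inertial length, the magnetic field of a plasma is carried by the electrons rather than by the bulk of the fluid. The Hall-magnetohydrodynamics (Hall-MHD) system, which goes back to Lighthill \cite{L60}, accounts for this effect. Its two and a half dimensional ($2\frac12$-D) version, with three components depending on two variables, is a standard model of magnetic reconnection. Without the Hall term this model is globally well-posed. With the Hall term the question is open (see \cite{CL14,RY22}).

For the 3-D Navier-Stokes (NS) equations, it has been known since Leray that the rate of energy dissipation tends to infinity at a singular time. The reason is that $\norm{\nabla u}_{L^2}$ is subcritical and bounds the lifespan from below. For the $2\frac12$-D Hall-MHD system, the rate of Ohmic dissipation is critical and local theory gives no such bound. The purpose of this manuscript is to prove that it diverges nevertheless.

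\subsection{Previous works}

All vector fields below are $\R^3$-valued functions of $x\in\R^2$ and $t$, and $\nabla\triangleq(\partial_1,\partial_2,0)$. We write $X\lesssim Y$ if $X\le CY$ for an inessential constant $C$. The velocity $u$, magnetic field $b$, pressure $\pi$, and current density $j\triangleq\nabla\times b$ satisfy
\begin{subequations}\label{hall}
\begin{align}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi=\nu\Delta u+(b\cdot\nabla)b,\\
&\partial_tb+(u\cdot\nabla)b=\eta\Delta b+(b\cdot\nabla)u-\epsilon\nabla\times(j\times b),\\
&\nabla\cdot u=\nabla\cdot b=0,
\end{align}
\end{subequations}
where $\nu,\eta,\epsilon>0$. Smooth solutions obey
\begin{equation}\label{energy}
\frac12\partial_t(\norm{u}_{L^2}^2+\norm{b}_{L^2}^2)+\nu\norm{\nabla u}_{L^2}^2+\eta\norm{j}_{L^2}^2=0 .
\end{equation}
At small scales the leading part of \eqref{hall} is, after normalization, the electron MHD system
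\begin{equation}\label{emhd}
\partial_tB-\Delta B+\nabla\times((\nabla\times B)\times B)=0,\qquad\nabla\cdot B=0 .
\end{equation}
It is invariant under $B\mapsto B(rx,r^2t)$. Hence $\dot H^1(\R^2)$ is critical and the energy is supercritical.

Weak solutions and local smooth solutions were constructed in \cite{ADFL11,CDL14}. Chae and Lee \cite[Remark 3]{CL14} showed that a $2\frac12$-D solution in $H^3$ continues beyond $T$ if
\begin{equation}\label{CL}
\int_0^T\norm{j}_{BMO}^2dt<\infty ,
\end{equation}
and Chae and Wolf \cite{CW16} proved partial regularity. Rahman and Yamazaki \cite{RY22} found cancellations in the Hall term and deduced that it suffices to have
\begin{equation}\label{RY}
j_3\in L^r_TL^p_x\quad\text{or}\quad j_1,j_2\in L^r_TL^p_x,\qquad\frac2p+\frac2r\le1,\quad p\in(2,\infty].
\end{equation}
Further criteria are in \cite{BKS24,D16,DO24,RY23}. For well-posedness in critical spaces we refer to \cite{DT22}, and for the eventual smoothness of weak solutions to Jung and Shin \cite{JS26}. The endpoint $p=2$ is missing from \eqref{RY}. There the Hall term in the $H^1$-estimate is of size $\norm{j}_{L^2}\norm{\Delta b}_{L^2}^2$, which can be absorbed only if $\norm{j}_{L^2}$ is small.

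For the 3-D NS equations, Escauriaza, Seregin, and \v Sver\'ak \cite{ESS03} proved that the critical norm $\norm{u}_{L^3}$ is unbounded near a singular time, and Seregin \cite{S12} proved that it tends to infinity. We refer to \cite{GKP16} for Besov spaces and to \cite{AB19} for the role of the profile at the final time. These proofs rescale the solution around a singular point and apply backward uniqueness to the limit.

\begin{remark}\label{Remark 1.1}
We follow the outline of \cite{ESS03,S12}, but the Hall term obstructs it in three places.
\begin{enumerate}
\item The backward uniqueness theorem of \cite{ESS03} concerns the inequality $|\partial_tw-\Delta w|\lesssim|w|+|\nabla w|$. Linearizing \eqref{emhd} at a constant field $m$ gives instead $\partial_t-\Delta+(m\cdot\nabla)\nabla\times$, which is coupled at top order, and the nonlinear term is of second order too.
\item $\dot H^1(\R^2)$ does not control averages. The mean of a rescaled solution, which is a coefficient of the principal part, may therefore diverge.
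\item If the critical norm is bounded only along a sequence of times, then in between we have only estimates of energy type. The flux $|j||b|^2$ is borderline for such estimates, and it need not converge when the solutions do.
\end{enumerate}
\end{remark}

\section{Statement of main results}

In Theorems \ref{T1}-\ref{T3}, $u_0,b_0\in H^3(\R^2)$ are divergence-free, $(u,b)$ is the corresponding smooth solution to \eqref{hall}, and $T$ is its maximal time of existence.

\begin{theorem}\label{T1}
If $T<\infty$, then
\[
\lim_{t\nearrow T}\norm{j(t)}_{L^2}=\infty .
\]
More generally, $\lim_{t\nearrow T}\norm{b(t)}_{\dot B^1_{2,q}}=\infty$ for every $q\in[1,\infty)$.
\end{theorem}

These are full limits. By \eqref{energy}, the solution breaks down at a given time if and only if the graph of its energy becomes vertical there.

The exponent $q=\infty$ is different, because $\dot B^1_{2,\infty}$ contains fields that are homogeneous of degree zero near a point. The next result, which implies Theorem \ref{T1}, says that a discontinuity of comparable strength must actually appear. If $T<\infty$, let $b(T)$ be the weak $L^2$-limit of $b(t)$. Let $\Sigma$ be the set of $x_0$ such that $b$ is not $\frac12$-H\"older continuous, with respect to the parabolic distance, on any cylinder
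\[
Q_r(x_0,T)\triangleq D_r(x_0)\times(T-r^2,T),\qquad D_r(x_0)\triangleq\{|x-x_0|<r\}.
\]
We also set $\osc(b;x,r)\triangleq\inf_{c}r^{-1}\norm{b-c}_{L^2(D_r(x))}$, the infimum being over constants.

\begin{theorem}\label{T2}
Suppose that $T<\infty$ and $\liminf_{t\nearrow T}\norm{b(t)}_{\dot B^1_{2,\infty}}<\infty$. Then $\Sigma$ is finite and non-empty, and
\begin{equation}\label{jump}
\limsup_{r\searrow0}\,\osc(b(T);x_0,r)>0\qquad\text{for every }x_0\in\Sigma .
\end{equation}
\end{theorem}

Combining this with a cancellation of the kind found in \cite{RY22}, we obtain a one-component result at the endpoint of \eqref{RY}.

\begin{theorem}\label{T3}
Suppose that $T<\infty$ and $j_3\in L^\infty_TL^2_x$. Then $\Sigma$ is finite and non-empty, and \eqref{jump} holds with $b_3$ in place of $b$. In particular, $b_3(T)$ is not continuous.
\end{theorem}

The first obstruction in Remark \ref{Remark 1.1} is removed by the following theorem. It requires no smallness and no boundary condition.

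\begin{theorem}\label{T4}
Let $\Omega=\{x\in\R^2:|x|>R\}$ and $m\in\R^3$. Suppose that $B$ solves \eqref{emhd} on $\Omega\times[-1,0]$, that $B$ and all its derivatives are bounded, and that $B-m\in L^2(\Omega\times(-1,0))$. If $B(\cdot,0)=m$ on $\Omega$, then $B\equiv m$.
\end{theorem}

The idea is that the nonlinear term is quadratic in $B-m$, so that it decays at spatial infinity about twice as fast as $B-m$ does. It is then enough to show that the linear operator with constant coefficients transfers the decay of the source to the solution. This rests on a convexity property of its complex dispersion relation (see \eqref{convex}).

\begin{remark}
To the best of our knowledge, Theorems \ref{T1}-\ref{T4} are new. We add three comments.
\begin{enumerate}
\item They do not settle the global regularity problem. The identity \eqref{energy} gives only $j\in L^2_TL^2_x$, which is compatible with Theorem \ref{T1}. Self-similar blow-up with a discontinuous final profile is not excluded either.
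\item If $\nu=\eta=\epsilon=1$, then $j-\Delta u\in L^\infty_TL^2_x$ by \cite[Proposition 3.2]{RY22}. Hence $\norm{\Delta u(t)}_{L^2}\to\infty$ as well when $T<\infty$.
\item We do not know if $\norm{j_3}_{L^2}$ alone must diverge, or if the full limit holds in the 3-D case, where estimates of energy type do not control the flux $|j||b|^2$.
\end{enumerate}
\end{remark}

\section{Proofs of Theorems \ref{T1}-\ref{T4}}

Fix a smooth radial $\varphi:\R^2\to[0,1]$ that equals $1$ on $D_1$ and vanishes outside $D_2$, and let $P_k$ be the multiplier with symbol $\varphi(\xi/k)$. Centers of discs and cylinders are omitted when they are the origin. If $B$ is the sum of a constant and an $L^2$-function, we define
\[
a_k(B)\triangleq\sup_{0<l\le k}l\norm{(1-P_l)B}_{L^2},\qquad a_\infty(B)\triangleq\sup_ka_k(B).
\]
The quantity $a_\infty$ is equivalent to the norm of $\dot B^1_{2,\infty}$. Bernstein's inequality (e.g., \cite{BCD11}) and dyadic summation give, for $K\ge1$ and $p\in\{4,\infty\}$,
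\begin{equation}\label{bern}
\begin{gathered}
a_{Kk}\le2Ka_k,\qquad a_\infty\le4a_1+\norm{\nabla(1-P_1)B}_{L^2},\qquad\norm{(P_k-P_{k/2})B}_{L^\infty}\lesssim a_k,\\
\norm{\nabla P_kB}_{L^p}\lesssim k^{1-\frac2p}a_k,\qquad\norm{\nabla^2P_kB}_{L^2}\lesssim ka_k,
\end{gathered}
\end{equation}
and
\begin{equation}\label{osc}
\osc(B;x,r)\lesssim r^{-1}\norm{(1-P_{1/r})B}_{L^2}+r\norm{\nabla P_{1/r}B}_{L^\infty}\lesssim a_{1/r}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
We deduce it from Theorem \ref{T2}. Suppose that $b(t_n)$ is bounded in $\dot B^1_{2,q}$, hence in $\dot B^1_{2,\infty}$, for some $t_n\nearrow T$. Then $b(T)\in\dot B^1_{2,q}$ by weak lower semicontinuity. Because $q<\infty$, both $k\norm{(1-P_k)b(T)}_{L^2}$ and $k^{-1}\norm{\nabla P_kb(T)}_{L^\infty}$ vanish as $k\to\infty$. By \eqref{osc} this contradicts \eqref{jump}. The case $q=2$ is the assertion about $j$.

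\subsection{Proof of Theorem \ref{T2}}
We use Theorem \ref{T4}, whose proof in Section \ref{S34} relies only on \eqref{lin} and Proposition \ref{Pan} below. We divide the argument into several propositions. The first one is known (see \cite{BKS24} and \cite[Proposition 3.1]{RY22}).

\begin{proposition}\label{Pu}
$u\in L^\infty_TH^1_x$.
\end{proposition}

\begin{proof}
The field $z\triangleq b+\epsilon\nabla\times u$ solves $\partial_tz+(u\cdot\nabla)z=(z\cdot\nabla)u+\nu\Delta z+(\eta-\nu)\Delta b$. Ladyzhenskaya's and Young's inequalities give $\partial_t\norm{z}_{L^2}^2\lesssim\norm{\nabla u}_{L^2}^2\norm{z}_{L^2}^2+\norm{\nabla b}_{L^2}^2$. We conclude by \eqref{energy} and Gronwall's inequality.
\end{proof}

We set $B\triangleq\frac\epsilon\eta b(x,\frac t\eta)$, $v\triangleq\frac1\eta u(x,\frac t\eta)$, and $J\triangleq\nabla\times B$, and keep the name $T$ for the final time. Then
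\begin{equation}\label{eq}
\partial_tB-\Delta B+\nabla\times(J\times B)=\nabla\times(v\times B),\qquad\nabla\cdot B=\nabla\cdot v=0,
\end{equation}
with $B\in L^\infty_TL^2_x\cap L^2_TH^1_x$ and $v\in L^\infty_TH^1_x$. This system is invariant under
\begin{equation}\label{scale}
(B,v)\mapsto\big(B(x_0+rx,t_0+r^2t)-ce_3,\ rv(x_0+rx,t_0+r^2t)\big),\qquad c\in\R,
\end{equation}
which multiplies $\delta\triangleq\norm{v}_{L^\infty_tL^4_x}$ by $r^{1/2}$. For a constant $m$ and $h\triangleq B-m$, we have
\begin{equation}\label{lin}
\nabla\times(J\times B)=\mathcal L_mh+\nabla\times\dv(h\otimes h),\qquad\mathcal L_m\triangleq(m\cdot\nabla)\nabla\times,
\end{equation}
and $\mathcal L_m$ is skew-adjoint. Let $\chi$ be a space-time cut-off that vanishes initially. We test \eqref{eq} with $\chi^2h$, use $(J\times B)\cdot J=0$, and apply Ladyzhenskaya's inequality to obtain
\begin{equation}\label{lei}
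\norm{\chi h}_{L^4_{t,x}}^2\lesssim\iint\big(|\chi\partial_t\chi|+|\nabla\chi|^2(1+|B|^2)\big)|h|^2+\chi^2|v|^2|B|^2\,dxdt .
\end{equation}

The next proposition is a version of the $\varepsilon$-regularity theorem of \cite{CW16} in which the threshold depends polynomially on the mean. The one after it is classical (cf. \cite{F58}). Both are proved in the Appendices.

\begin{proposition}\label{Peps}
There is an absolute constant $N\in\mathbb N$ with the following property. Let $(B,v)$ be a smooth solution to \eqref{eq} on $Q_1$, and let $\Lambda\ge2$, $|m|\le\Lambda$, and $\varepsilon\le\Lambda^{-N}$. If $\norm{B-m}_{L^4(Q_1)}\le\varepsilon$ and $\delta\le\varepsilon^2$, then $\norm{B-m}_{C^{1/2}(Q_{1/4})}\le\Lambda^N\varepsilon$.
\end{proposition}

\begin{proposition}\label{Pan}
Let $B\in C^{1/2}(\overline{Q_2})$ with $\nabla B\in L^2(Q_2)$ be a weak solution to \eqref{emhd}. Then $B$ is smooth on $\overline{Q_1}$, with bounds that depend only on its H\"older norm, and $B(\cdot,0)$ is real-analytic on $D_{1/2}$.
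\end{proposition}

\begin{proposition}\label{Pne}
If $T<\infty$, then $\Sigma\ne\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma=\emptyset$. Because $B\in L^4_{t,x}$, Proposition \ref{Peps} with $m=0$ applies at a fixed small scale around $(x,T)$ for all large $|x|$. The remaining points form a compact set. Hence $B$ is bounded and uniformly continuous for $t$ near $T$, so that $\norm{(1-P_k)B}_{L^\infty}\to0$ as $k\to\infty$, uniformly in such $t$. Since $(\partial_iJ\times B)\cdot\partial_iJ=0$,
\[
\frac12\partial_t\norm{\nabla B}_{L^2}^2+\norm{\Delta B}_{L^2}^2\lesssim\big(\norm{\nabla B}_{L^4}^2+\norm{v}_{L^4}^2+\norm{\nabla v}_{L^2}\norm{B}_{L^\infty}\big)\norm{\Delta B}_{L^2}.
\]
The Gagliardo-Nirenberg inequality gives $\norm{\nabla B}_{L^4}^2\le C_k+C\norm{(1-P_k)B}_{L^\infty}\norm{\Delta B}_{L^2}$. Taking $k$ large, we obtain $\Delta B\in L^2_TL^2_x$. This implies \eqref{CL} and contradicts the maximality of $T$.
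\end{proof}

Next we show that a critical bound at one time persists up to the frequency set by the remaining time. The high-frequency part $H\triangleq(1-P_k)B$ solves
\begin{equation}\label{high}
\partial_tH-\Delta H+\nabla\times((\nabla\times H)\times B)=\nabla\times\big((1-P_k)(v\times B)-\mathcal C_k(B,B)\big),
\end{equation}
where $\mathcal C_k(U,V)\triangleq(P_k\nabla\times U)\times V-P_k((\nabla\times U)\times V)$.

\begin{proposition}\label{Pcom}
If $\nabla\cdot B=0$, then $\norm{\mathcal C_k(B,B)}_{L^2}\lesssim a_k^2$. Moreover, for $\rho\ge1$,
\begin{equation}\label{comloc}
\norm{\mathcal C_1(B,B)}_{L^2(D_\rho)}\lesssim a_1\norm{(1-P_{1/4})B}_{L^4(D_{2\rho})}+\rho^{-1}a_1^2 .
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $k=1$. Write $B=L+H$ with $L\triangleq P_{1/4}B$. Then $\mathcal C_1(L,L)=0$ by the supports of the Fourier transforms, while
\begin{align*}
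\mathcal C_1(L,H)&=(1-P_1)((\nabla\times L)\times H),\\
\mathcal C_1(H,H)&=(P_1\nabla\times H)\times H-P_1\big(\dv(H\otimes H)-\tfrac12\nabla|H|^2\big),\\
\mathcal C_1(H,L)(x)&=\int\check\varphi(y)(\nabla\times H)(x-y)\times(L(x)-L(x-y))\,dy .
\end{align*}
We integrate by parts in the last line. H\"older's, Young's, and Minkowski's inequalities then bound each term in $L^2$ by a multiple of $(\norm{\nabla L}_{L^p}+\norm{H}_{L^2})\norm{H}_{L^q}$, for $(p,q)=(\infty,2)$ and for $(p,q)=(4,4)$. The first choice gives the global bound by \eqref{bern}. For \eqref{comloc} we split each convolution kernel at $|y|=\rho$, and use the second choice on the inner part and the first on the rapidly decaying outer part.
\end{proof}

We call a smooth solution to \eqref{eq} on $\R^2\times[-1,0)$ \emph{$A$-admissible} if $\delta\le1$ and
\begin{equation}\label{adm}
\sup_ta_1(B(t))+\norm{\nabla(1-P_1)B}_{L^2_{t,x}}\le A .
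\end{equation}
Its value at $t=0$ is understood as a weak limit.

\begin{proposition}\label{Pprop}
For every $A_0$ there is $A$, depending also on the original solution, with the following property. If $r$ is small, $t_0\le T$, and $a_\infty(B(t_1))\le A_0$ for some $t_1\in[t_0-4r^2,t_0-r^2]$, then every rescaling \eqref{scale} is $A$-admissible.
\end{proposition}

\begin{proof}
Let $l\le k$ and $H\triangleq(1-P_l)B$. By \eqref{energy} and Bernstein's and Ladyzhenskaya's inequalities,
\[
\norm{v\times B}_{L^2}^2\lesssim\norm{P_lB}_{L^4}^2+\norm{H}_{L^4}^2\lesssim1+a_k^2+\norm{\nabla H}_{L^2}.
\]
Testing \eqref{high} with $H$ and using Proposition \ref{Pcom}, we find
\begin{equation}\label{ode}
\partial_t\norm{H}_{L^2}^2+\norm{\nabla H}_{L^2}^2\lesssim1+a_k^4 .
\end{equation}
We multiply by $l^2$, integrate, and take the supremum over $l\le k$. This gives $a_k(t)^2\le A_0^2+Ck^2\int_{t_1}^t(1+a_k^4)ds$. Choose $k=c_0/r$ with $c_0\le\frac12$ small in terms of $A_0$. By continuity, $a_k^2\le A_0^2+1$ on $[t_1,t_0)$. Then \eqref{ode} with $l=k$ yields $\int_{t_1}^{t_0}\norm{\nabla(1-P_k)B}_{L^2}^2dt\lesssim r^2$. The claim follows from \eqref{bern} and $1-P_{1/r}=(1-P_{1/r})(1-P_k)$.
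\end{proof}

We record three properties of $A$-admissible solutions, with constants that depend on $A$. Let $\bar B_\rho\triangleq\phi_\rho\ast B$, where $\phi_\rho$ is a standard mollifier supported in $D_\rho$. For $\rho\ge1$ we have $\osc(B;x,\rho)+|\bar B_\rho-P_{1/\rho}B|\lesssim1$. Convolving \eqref{eq} with $\phi_\rho$ and using \eqref{lin} with $m=\bar B_\rho(x,t)$, we get
\begin{equation}\label{mean}
|\partial_t\bar B_\rho(x,t)|\lesssim\big(\rho^{-2}\osc(B(t);x,\rho)+\rho^{-\frac32}\delta\big)\big(1+|\bar B_\rho(x,t)|\big).
\end{equation}
Second, let $\mathcal E(x)\triangleq\iint_{Q_1(x,0)}|\nabla B|^2$ and $\mathcal D\triangleq|\nabla(1-P_1)B|^2+|\nabla P_1B|^4$. Then
\begin{equation}\label{count}
\iint_{\R^2\times(-1,0)}\mathcal D\lesssim1,\qquad\mathcal E(x)^2\lesssim\iint_{Q_1(x,0)}\mathcal D .
\end{equation}
Third, Ladyzhenskaya's and Poincar\'e's inequalities on $D_1(x)$, together with \eqref{mean} and Gronwall's inequality, give
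\begin{equation}\label{small}
\norm{B-\bar B_1(x,0)}_{L^4(Q_1(x,0))}\lesssim(1+|\bar B_1(x,0)|)(\mathcal E(x)^{\frac14}+\delta).
\end{equation}

We turn to the second obstruction in Remark \ref{Remark 1.1}. A large mean field makes whistler waves fast, and we exploit this as one exploits fast rotation in \cite{CDGG06}.

\begin{proposition}\label{Pdisp}
Let $m=\Lambda e_1$ with $\Lambda\ge1$. Every divergence-free $W$ on $\R^2\times(-\infty,0)$ satisfies
\[
\norm{W}_{L^2_tL^4_x}\lesssim\Lambda^{-\frac1{72}}\big(\norm{W}_{L^2_tH^1_x}+\norm{(\partial_t+\mathcal L_m)W}_{L^2_tH^{-3}_x}\big).
\]
\end{proposition}

\begin{proof}
For $K\ge1$, let $\Pi$ be the Fourier projection onto $\{K^{-2}\le|\xi_1|\le K,\ |\xi_2|\le K\}$. The Hausdorff-Young inequality gives $\norm{(1-\Pi)W}_{L^4}\lesssim K^{-1/2}\norm{W}_{H^1}$. On divergence-free fields, the symbol of $\mathcal L_m$ has eigenvalues $\pm i\Lambda\xi_1|\xi|$ and orthogonal eigenvectors. On the support of $\Pi$ we have $|\partial_{\xi_1}^2(\xi_1|\xi|)|\ge2|\xi_1|/|\xi|\gtrsim K^{-3}$. By van der Corput's lemma in $\xi_1$, the kernels of the multipliers $e^{\pm i\Lambda t\xi_1|\xi|}\Pi$ are $O(K^{5/2}|\Lambda t|^{-1/2})$. Interpolating with the $L^2$-bound, we see that their norms from $L^{4/3}$ to $L^4$ are $O(K^{5/4}|\Lambda t|^{-1/4})$. The $TT^\ast$ argument on a unit interval $I$ now yields
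\[
\norm{e^{-t\mathcal L_m}\Pi W_0}_{L^2(I;L^4)}\lesssim K^{\frac58}\Lambda^{-\frac18}\norm{W_0}_{L^2}
\]
for divergence-free $W_0$. On each unit interval we apply Duhamel's formula from a time at which $\norm{W}_{L^2}$ is at most its average, and we sum the squares. Because $\Pi:H^{-3}\to L^2$ has norm $O(K^3)$, the inequality holds with the factor $K^{-1/2}+K^4\Lambda^{-1/8}$. We take $K=\Lambda^{1/36}$.
\end{proof}

\begin{proposition}\label{Preg}
For every $A$ there are $\Lambda_1,N_1,\varepsilon_0>0$ with the following property. Let $(B,v)$ be $A$-admissible, let $\Lambda$ be the length of the horizontal part of $P_1B(0,0)$, and let $r_\Lambda\triangleq(2+\Lambda)^{-N_1}$. Suppose that $\delta\le r_\Lambda$ and that
\[
\Lambda>\Lambda_1\qquad\text{or}\qquad\mathcal E(0)<\varepsilon_0 .
\]
Then the $C^{1/2}$-seminorm of $B$ on $Q_{r_\Lambda}$ is at most $r_\Lambda^{-1}$.
\end{proposition}

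\begin{proof}
After subtracting a vertical constant and rotating, $m\triangleq P_1B(0,0)=\Lambda e_1$. Once $\Lambda_1$ is fixed, the case $\Lambda\le\Lambda_1$ follows from \eqref{small} and Proposition \ref{Peps}, provided that $\varepsilon_0$ is small and $N_1$ is large. So let $\Lambda$ be large. The constants below depend on $A$ but not on $\Lambda$.

By \eqref{bern}, $|\bar B_\Lambda(0,0)-m|\lesssim\log\Lambda$. By \eqref{mean} with $\rho=\Lambda$, $\bar B_\Lambda(0,t)$ varies by $O(1)$ over $[-1,0]$. Using \eqref{bern} again,
\[
|P_kB(x,t)-m|\lesssim k+\log(\Lambda+|x|)\qquad\text{for }k\ge1 .
\]
Set $\Gamma\triangleq\Lambda^{1/300}$ and $M\triangleq2N+4$. We apply \eqref{scale} with $r=\Gamma^{-1}$, so that the time interval becomes $(-\Gamma^2,0)$. For $0\le n\le n_0\triangleq600M+4$, the fields $L_n\triangleq P_{4^n}B$ and $H_n\triangleq B-L_n$ satisfy on the whole plane
\begin{equation}\label{glob}
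a_{4^n}\lesssim\Gamma,\qquad\norm{H_n}_{L^\infty_tL^2_x\cap L^2_tH^1_x}\lesssim\Gamma^2,\qquad|L_n-m|\lesssim\Gamma\log(\Lambda+|x|).
\end{equation}
With $\rho\triangleq\Lambda^{2M+10}$ we define
\begin{gather*}
Q^n\triangleq D_{4^{-n}\rho}\times(-4^{-n}\Gamma^2,0),\\
X_n\triangleq\norm{H_n}_{L^\infty_tL^2_x\cap L^2_tH^1_x(Q^n)},\qquad S_n\triangleq\norm{H_n}_{L^2_tL^4_x(Q^n)} .
\end{gather*}
Let $\chi$ equal $1$ on $Q^{n+1}$ and vanish for $|x|\ge4^{-n}\rho/2$ and for $t\le-4^{-n}\Gamma^2$, with $|\partial_t\chi|\lesssim\Gamma^{-2}$ and $|\nabla^i\chi|\lesssim\rho^{-i}$.

Three kinds of terms will be $O(\Lambda^{-M-1})$ by \eqref{glob}. The first are those in which a spatial derivative falls on $\chi$; for example, $\norm{|\nabla\chi||B|H_{n+1}}_{L^2_{t,x}}\lesssim\rho^{-1}\Lambda^2$. The second are the contributions that reach the support of $\chi$ from outside $Q^n$ through a Schwartz kernel. The third are those containing $v$, once $N_1$ is large. In particular, since $H_{n+1}=(1-P_{4^{n+1}})H_n$,
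\begin{equation}\label{r0}
X_{n+1}+\norm{\chi H_{n+1}}_{L^2_tH^1_x}\lesssim X_n+\Lambda^{-M-1}.
\end{equation}

First we test \eqref{high}, for $k=4^{n+1}$, with $\chi^2H_{n+1}$. The third term on its left side contributes only through $\nabla\chi$. Moreover, $P_{1/2}(\chi H_{n+1})=[P_{1/2},\chi]H_{n+1}$, so that $\norm{\chi H_{n+1}}_{L^2}\lesssim\norm{\chi\nabla H_{n+1}}_{L^2}+\rho^{-1}\norm{H_{n+1}}_{L^2}$. Estimating the commutator by the rescaled form of \eqref{comloc}, we obtain
\begin{equation}\label{r1}
X_{n+1}\lesssim\Gamma^{-1}X_n+\Gamma S_n+\Lambda^{-M-1}.
\end{equation}

Second, $1-P_{4^{n+1}}$ annihilates $(L_n-m)\otimes(L_n-m)$. Hence, by \eqref{lin},
\begin{gather*}
(\partial_t+\mathcal L_m)H_{n+1}=\Delta H_{n+1}+\nabla\times(1-P_{4^{n+1}})(v\times B-\dv G_n),\\
G_n\triangleq(L_n-m)\otimes H_n+H_n\otimes(L_n-m)+H_n\otimes H_n .
\end{gather*}
By \eqref{glob}, the norm of $G_n$ in $L^2_t(L^2_x+L^{4/3}_x)(Q^n)$ is $O(\Gamma X_n\log\Lambda)$. Since $L^{4/3}\subset H^{-1}$,
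\[
\norm{(\partial_t+\mathcal L_m)(\chi H_{n+1})}_{L^2_tH^{-3}_x}\lesssim\Gamma X_n\log\Lambda+\Lambda^{-M-1}.
\]
We apply Proposition \ref{Pdisp} to the divergence-free part of $\chi H_{n+1}$. The $L^4$-norm of the gradient part is at most $C\norm{\chi H_{n+1}}_{L^2}^{1/2}\norm{\nabla\chi\cdot H_{n+1}}_{L^2}^{1/2}\lesssim\rho^{-1/2}\Gamma$. Thus
\begin{equation}\label{r2}
S_{n+1}\lesssim\Lambda^{-\frac1{72}}\Gamma X_n\log\Lambda+\Lambda^{-M-1}.
\end{equation}

Because $\Gamma^3\Lambda^{-1/72}\log\Lambda\lesssim1$, \eqref{r0}-\eqref{r2} imply $X_{n+2}\lesssim\Gamma^{-1}X_n+\Lambda^{-M}$. Starting from $X_0\lesssim\Gamma^2$, we arrive at $\norm{H_{n_0}}_{L^4(Q_1)}\lesssim X_{n_0}\lesssim\Lambda^{-M}$. By \eqref{eq}, \eqref{lin}, and \eqref{glob}, we also have $|\nabla_{x,t}L_{n_0}|\lesssim\Lambda^2$ on $Q_1$. Hence, for $\theta\triangleq\Lambda^{-N-3}$,
\[
\theta^{-1}\norm{B-L_{n_0}(0,0)}_{L^4(Q_\theta)}\lesssim\Lambda^2\theta+\theta^{-1}\Lambda^{-M}\lesssim\Lambda^{-N-1}.
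\]
If $\Lambda_1$ and $N_1$ are large, then Proposition \ref{Peps} applies on $Q_\theta$ with $2\Lambda$ in place of $\Lambda$, and the claim follows.
\end{proof}

We are now in a position to prove Theorem \ref{T2}. Let $t_n\nearrow T$ be such that $a_\infty(B(t_n))$ is bounded, and set $r_n\triangleq(T-t_n)^{1/2}$. By Proposition \ref{Pprop}, the rescalings around any $(x,T)$ at scale $r_n$ are $A$-admissible with one $A$. They satisfy $\delta\lesssim r_n^{1/2}$, while $\Lambda\lesssim|\log r_n|$ by \eqref{bern} and \eqref{energy}. Thus $\delta\le r_\Lambda$ for large $n$. By Proposition \ref{Preg}, the rescalings around each point of $\Sigma$ satisfy
\begin{equation}\label{bad}
\Lambda\le\Lambda_1\qquad\text{and}\qquad\mathcal E(0)\ge\varepsilon_0 .
\end{equation}
Hence $\Sigma$ is finite by \eqref{count}. It is non-empty by Proposition \ref{Pne}. Now suppose that \eqref{jump} fails at some $x_0\in\Sigma$.

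\smallskip
\emph{Step 1: the limit.} Let $B_n$ be the rescaling around $(x_0,T)$ at scale $r_n$, with $c$ chosen so that $P_1B_n(0,0)$ is horizontal. By \eqref{bad}, \eqref{mean}, and \eqref{bern}, we have $|P_1B_n|\lesssim\log(2+|x|)$. So $B_n$ is locally bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\partial_tB_n$ is locally bounded in $L^\infty_tH^{-4}_x$. By the Aubin-Lions lemma, a subsequence converges in $L^2_{loc}(\R^2\times[-1,0])$ and in $C([-1,0];H^{-1}_{loc})$ to a weak solution $B_\infty$ of \eqref{emhd}, and $P_1B_n$ converges locally uniformly. The limit inherits \eqref{adm}, the resulting bounds in \eqref{bern}, and \eqref{mean} with $\delta=0$. Because \eqref{jump} fails, $B_\infty(\cdot,0)$ is a constant $m$.

We claim that $h\triangleq B_\infty-m$ belongs to $L^\infty_tL^2_x$. By \eqref{mean}, $|\phi_1\ast h(x,t)|\lesssim\int_{-1}^0\osc(h(s);x,1)ds$. This function of $x$ is in $L^4$, because $(1-P_1)h\in L^\infty_tL^2_x$ and $\nabla P_1h\in L^\infty_tL^4_x$. Hence $h\in L^\infty_t(L^2_x+L^4_x)$. Then
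\[
\partial_tP_1h=(\Delta-\mathcal L_m)P_1h-P_1\nabla\times\dv(h\otimes h)\in L^\infty_tL^2_x,
\]
and the claim follows from $h(\cdot,0)=0$.

\smallskip
\emph{Step 2: vanishing outside a disc.} We may assume that the densities $\mathcal D_n$ from \eqref{count} converge weakly-$\ast$ to a finite measure on $\R^2\times[-1,0]$. Hence $\limsup_n\mathcal E_n(x)\to0$ as $|x|\to\infty$. By \eqref{small} and Proposition \ref{Peps}, $h$ is bounded in $C^{1/2}(Q_{1/4}(x,0))$ uniformly for large $|x|$. By Proposition \ref{Pan}, all its derivatives are bounded on $\{|x|>R\}\times[-\tau,0]$ for some $R,\tau>0$. After rescaling, Theorem \ref{T4} shows that $h=0$ on this set.

\smallskip
\emph{Step 3: vanishing everywhere.} We may also assume that $\norm{\nabla(1-P_1)B_n(t)}_{L^2}^2dt$ converges weakly-$\ast$ to a finite measure $\mu$. For almost every $t_0\in(-\tau,0)$ there is $K$ such that $\mu([t_0-4s^2,t_0])<Ks^2$ for all small $s$. Fix such $t_0$ and $s$. For large $n$, \eqref{bern} provides a time in $[t_0-4s^2,t_0-s^2]$ at which $a_\infty(B_n)\le4A+K^{1/2}$. By Proposition \ref{Pprop}, the rescalings of $B_n$ around $(x,t_0)$ at scale $s$ are $A'$-admissible, with $A'$ independent of $x$, $s$, and $n$. For fixed $x$ and $s$, their means are bounded in $n$.

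Suppose that $h$ is not $\frac12$-H\"older continuous on any cylinder $Q_r(x,t_0)$. By Proposition \ref{Preg}, these rescalings then satisfy $\mathcal E(0)\ge\varepsilon_0(A')$ for each small $s$ and all large $n$. By \eqref{count}, only finitely many $x$ have this property. On the complement of these points, which is connected, $h(\cdot,t_0)$ is real-analytic by Proposition \ref{Pan}. Step 2 gives $h(\cdot,t_0)=0$. Thus $h=0$ on $\R^2\times[-\tau,0]$.

\smallskip
\emph{Step 4: no concentration.} It remains to deal with the third obstruction in Remark \ref{Remark 1.1}. On $[-\tau,0]$, $h_n\triangleq B_n-m$ tends to zero in $L^2_{loc}$, and $P_1h_n$ tends to zero locally uniformly. The fields $(1-P_1)h_n$ are bounded in $L^4_{t,x}$ on the whole plane. We use \eqref{lei} with a cut-off that equals $1$ on $D_\rho\times[-\frac\tau2,0]$ and is supported in $D_{2\rho}\times(-\tau,0]$. Only the quartic term survives in the limit, so that
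\[
\limsup_{n\to\infty}\norm{h_n}_{L^4(D_\rho\times(-\frac\tau2,0))}^2\lesssim\rho^{-2}\sup_n\norm{(1-P_1)h_n}_{L^4_{t,x}}^4\lesssim\rho^{-2}.
\]
Letting $\rho\to\infty$, we see that $h_n\to0$ in $L^4(D_1\times(-\frac\tau2,0))$. Proposition \ref{Peps} then gives $x_0\notin\Sigma$. This contradiction proves Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}
Write $B=B_h+B_v$ with $B_v\triangleq B_3e_3$, and let $H\triangleq(1-P_k)B$. By hypothesis, $a_\infty(B_h)\le\norm{\nabla B_h}_{L^2}\lesssim1$. We split $\int\mathcal C_k(B,B)\cdot\nabla\times H\,dx$ into four terms.

First, $\mathcal C_k(B_v,B_v)$ equals $-B_3\nabla P_kB_3$ up to a gradient. Its contribution vanishes because
\[
\int_{\R^2}(P_kB_3+H_3)(\partial_1P_kB_3\,\partial_2H_3-\partial_2P_kB_3\,\partial_1H_3)\,dx=0 .
\]
Second, $\mathcal C_k(B_h,B_v)=0$. Third, $\mathcal C_k(B_v,B_h)$ is vertical, so that it meets only $\nabla\times H_h$, which is bounded in $L^2$. By polarization in Proposition \ref{Pcom}, its own $L^2$-norm is at most $Ca_\infty(B_v)a_\infty(B_h)$. Fourth, $\norm{\mathcal C_k(B_h,B_h)}_{L^2}\lesssim1$. Finally, $\norm{v\times B}_{L^2}^2\lesssim\norm{B}_{L^4}^2\lesssim\norm{B}_{L^2}a_\infty(B)$. Testing \eqref{high} with $H$ and using $\norm{\nabla H}_{L^2}\ge k\norm{H}_{L^2}$, we obtain
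\[
\partial_t\norm{H}_{L^2}^2+k^2\norm{H}_{L^2}^2\lesssim1+a_\infty(B).
\]
Hence $a_\infty(B(t))^2\lesssim1+\sup_{s\le t}a_\infty(B(s))$, so that $a_\infty(B)$ is bounded and Theorem \ref{T2} applies. Because $b_h(T)\in H^1$, its oscillation vanishes as $r\searrow0$. Therefore \eqref{jump} holds for $b_3$.

\subsection{Proof of Theorem \ref{T4}}\label{S34}
We may assume that $m=\Lambda e_1$ with $\Lambda\ge0$. By \eqref{lin}, $h\triangleq B-m$ solves
\begin{equation}\label{heq}
\partial_th+\mathcal Ah=\mathcal N(h),\qquad\mathcal A\triangleq-\Delta+\Lambda\partial_1\nabla\times,\qquad\mathcal N(h)\triangleq-\nabla\times\dv(h\otimes h).
\end{equation}
It suffices to find $\tau>0$ and a half-plane on which $h=0$ for $t\in[-\tau,0]$. Indeed, Proposition \ref{Pan} then gives $h=0$ on $\Omega\times[-\tau,0]$. If the maximal interval $[t_\ast,0]$ on which $h$ vanishes had $t_\ast>-1$, we could rescale and repeat the argument at $t_\ast$. Constants below may depend on $h$.

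\begin{proposition}\label{Pgauss}
There is $c>0$ such that $|\nabla^ih(x,t)|\le C_ie^{-c|x|^2}$ for all $i\ge0$, $t\in[-\frac14,0]$, and large $|x|$.
\end{proposition}

\begin{proof}
All derivatives of $h$ vanish at $t=0$. We extend $h$ by zero to a smooth solution for $t\le1$. It solves the linear system $\partial_th-\Delta h+\nabla\times((\nabla\times h)\times B)=0$, which is strongly parabolic and has smooth bounded coefficients. Its derivatives are therefore controlled by its $L^2$-norms on nearby cylinders. Hence $h\to0$ uniformly as $|x|\to\infty$. Also, if $w_0$ is $h(\cdot,-\frac12)$ cut off to the exterior of a large disc, then $w_0$ is as small in $H^2(\R^2)$ as we wish.

We use the parameter trick of \cite{A90}. Let $Z\triangleq\{\frac18<|z|<2,\ |\arg z|<c_1\}$, with $c_1$ so small that the Hermitian part of the symbol of $z\mathcal A$ is at least $|\xi|^2/16$ for $z\in Z$. The Picard iterates for
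\[
\partial_sw+z\mathcal Aw=z\mathcal N(w),\qquad w(0)=w_0,
\]
converge in $C([0,1];H^2)\cap L^2(0,1;H^3)$ uniformly in $z$, because $\norm{\mathcal N(w)}_{H^1}\lesssim\norm{w}_{H^2}\norm{w}_{H^3}$. They are holomorphic in $z$, and for real $z$ they are rescalings in time of one another. We thus obtain a small solution $\tilde h$ to \eqref{heq} on $\R^2\times[-\frac12,1]$ with initial value $w_0$, such that $z\mapsto\tilde h(\cdot,z-\frac12)$ extends to a bounded holomorphic $L^2$-valued function on $Z$.

Outside a large disc, $d\triangleq h-\tilde h$ vanishes at $t=-\frac12$ and solves
\[
\partial_td+\mathcal Ad=-\nabla\times\dv(h\otimes d+d\otimes\tilde h),
\]
where $h$ and $\tilde h$ are uniformly small. We test with $\psi^2d$, where $\psi\triangleq\chi e^{\lambda\min(|x|,n)}$, $\lambda\ge1$, and $\chi$ is a fixed cut-off to this region. By skew-adjointness, the term $\Lambda\partial_1\nabla\times d$ contributes at most $C\int\psi|\nabla\psi||d||\nabla d|dx$. The second-order part of the right side is absorbed by smallness, and $\nabla h,\nabla\tilde h\in L^2_tL^\infty_x$. Gronwall's inequality gives $\norm{\psi d(t)}_{L^2}\le e^{C\lambda^2}$ uniformly in $n$. Optimizing in $\lambda$, we get $\norm{d(t)}_{L^2(|x|>\rho)}\lesssim e^{-c\rho^2}$ on $[-\frac12,1]$ for large $\rho$.

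Since $h=0$ on $[0,1]$, $\tilde h$ obeys the same bound there. The two-constants theorem in $Z$ extends it to $[-\frac14,0]$, with a smaller $c$. So it holds for $h$ on $[-\frac14,0]$. Interpolation with the bounds on higher derivatives completes the proof.
\end{proof}

After a translation, $|h|\le1$ and Proposition \ref{Pgauss} holds on $\{x_1\ge0\}$. For $\lambda>0$ and $t\in[-\frac14,0]$ we define
\[
\Psi(\lambda,t)\triangleq\max\Big\{3\lambda,\ \log\sup_{x_1\ge0}e^{\lambda x_1}|h(x,t)|\Big\}.
\]
Proposition \ref{Pgauss} gives $\Psi\le\vartheta_0\lambda^2+C$ for some $\vartheta_0>0$. Our goal is a bound that is linear in $\lambda$. We work with complex frequencies and solve forward or backward in time according to the real part of the symbol, as in the study of dispersive equations in \cite{B97,KPV03}.

Let $V\triangleq\chi(x_1)h$, where $\chi=0$ for $x_1\le1$ and $\chi=1$ for $x_1\ge2$, and let $F\triangleq(\partial_t+\mathcal A)V$. Their Fourier transforms are entire in the first frequency variable, which we call $\kappa$. Fix $\xi_2\ne0$. For $\theta=\alpha+i\beta$ with $0<\beta<\pi$, set
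\begin{gather*}
\kappa\triangleq|\xi_2|\sinh\theta,\qquad\zeta\triangleq|\xi_2|\cosh\theta,\qquad\sigma\triangleq\zeta^2+i\Lambda\kappa\zeta,\\
\lambda\triangleq\im\kappa=|\xi_2|\cosh\alpha\sin\beta,\qquad\xi\triangleq(\re\kappa,\xi_2).
\end{gather*}
Then $\zeta^2=\kappa^2+\xi_2^2$, every $\kappa$ in the upper half-plane occurs, and $\theta\mapsto i\pi-\theta$ fixes $\kappa$ and changes the sign of $\zeta$. Because $\nabla\times\nabla\times=-\Delta+\nabla\dv$, the function $f\triangleq\zeta\widehat V+\widehat{\nabla\times V}$, evaluated at $(\kappa,\xi_2)$, satisfies
\[
\partial_tf+\sigma f=G\triangleq\zeta\widehat F+\widehat{\nabla\times F}-\Lambda\,\widehat{\partial_1\nabla\dv V},\qquad f|_{t=0}=0 .
\]
It is holomorphic in $\theta$, and for $-\tau\le t\le0$ it has the two representations
\begin{subequations}
\begin{align}
f(t)&=-\int_t^0e^{\sigma(s-t)}G(s)ds,\label{back}\\
f(t)&=e^{-\sigma(t+\tau)}f(-\tau)+\int_{-\tau}^te^{\sigma(s-t)}G(s)ds.\label{forw}
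\end{align}
\end{subequations}

Let $\mu>0$ and $x_1\ge1$. Interpolation with the bounded higher derivatives, on the disc $D$ of radius $(2+\mu)^{-1}$ around $x$, gives $|\nabla^ih(x)|\lesssim(2+\mu)^i(\sup_D|h|)^{7/8}$. A geometric mean with the bound of Proposition \ref{Pgauss} yields
\[
|\nabla^ih(x,t)|\lesssim(2+\mu)^ie^{\frac34(\Psi(\mu,t)-\mu x_1)}e^{-c|x|^2/7}.
\]
We use this with $\mu=\frac43\lambda$ for $V$, and with $\mu=\frac23\lambda$ for each factor in $\chi\mathcal N(h)$. The other terms of $G$ come from functions supported in $\{1\le x_1\le2\}$. After integrating by parts in the Fourier integrals, we obtain
\begin{subequations}\label{fG}
\begin{align}
\langle\xi\rangle^3|f(t)|&\lesssim(2+\lambda)^Ce^{\frac34\Psi(\frac43\lambda,t)},\label{fb}\\
\langle\xi\rangle^3|G(t)|&\lesssim(2+\lambda)^Ce^{\frac32\Psi(\frac23\lambda,t)}.\label{Gb}
\end{align}
\end{subequations}
Note that \eqref{Gb} preserves a linear bound on $\Psi$ and improves a quadratic one by the factor $\frac23$.

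Conversely, $2\zeta\widehat V=f(\theta)-f(i\pi-\theta)$. Since $|\zeta|^{-1}\le|\kappa-i\xi_2|^{-1}+|\kappa+i\xi_2|^{-1}$, the integral $\int_{\R^2}\langle\xi\rangle^{-3}|\zeta|^{-1}d\xi$ is bounded uniformly in $\lambda$. Fourier inversion therefore gives
\begin{equation}\label{inv}
e^{\Psi(\lambda,t)}\lesssim e^{3\lambda}+\sup_{\im\kappa=\lambda}\langle\xi\rangle^3|f(t)|,
\end{equation}
where the supremum is over $\theta$ and $\xi_2$.

Finally, $\re\sigma=\frac12\xi_2^2(1+\cosh2\alpha\,(\cos2\beta-\Lambda\sin2\beta))$. With $y\triangleq\cot\beta$, this gives the key identity
\begin{equation}\label{convex}
\mathcal R(\theta)\triangleq\frac{\re\sigma}{\lambda^2}=y^2-\Lambda(1+\tanh^2\alpha)\,y-\tanh^2\alpha .
\end{equation}
Thus $\mathcal R$ is a monic quadratic in $y$ with bounded coefficients. On a set of the form $\{\mathcal R\le K\}$, $y$ is bounded. Hence $|\xi|\lesssim\lambda$ there, and $\mathcal R$ and $\log\lambda$ are Lipschitz in $\theta$ on a fixed neighborhood of this set, uniformly in $\xi_2$.

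\begin{proposition}\label{PA}
For every $\gamma_\ast>0$ there are $\tau\in(0,\frac14]$ and $C$ such that $\Psi(\lambda,t)\le\gamma_\ast\tau\lambda^2+C$ for all $\lambda>0$ and $t\in[-\tau,0]$.
\end{proposition}

\begin{proof}
Call $(\tau,\gamma)$ \emph{good} if for every $\vartheta>0$ there is $C_\vartheta$ such that
\begin{equation}\label{good}
\Psi(\lambda,t)\le(\vartheta+\gamma|t|)\lambda^2+C_\vartheta\qquad\text{for all }\lambda>0,\ t\in[-\tau,0].
\end{equation}
It suffices to find good pairs with arbitrarily small $\gamma$.

First let $\tau=\frac14$ and $\gamma=8\vartheta_0$. Then \eqref{good} holds for $\vartheta=\vartheta_0$, and $\langle\xi\rangle^3|f(-\tau)|\lesssim e^{\gamma\tau\lambda^2}$ by \eqref{fb}. Suppose that \eqref{good} holds for some $\vartheta$. We use \eqref{back} where $\mathcal R\le\gamma$ and \eqref{forw} where $\mathcal R\ge\gamma$. In both cases \eqref{Gb} gives
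\[
\langle\xi\rangle^3|f(t)|\lesssim(2+\lambda)^Ce^{(\frac23\vartheta+\gamma|t|)\lambda^2}.
\]
By \eqref{inv}, \eqref{good} holds for $\frac34\vartheta$. Iterating, we see that this pair is good.

Now let $(\tau,\gamma)$ be any good pair. We show that $(\tau',\frac34\gamma)$ is good for some $\tau'\in(0,\tau)$. Consider the holomorphic function
\[
g(\theta)\triangleq e^{-\sigma\tau}f(-\tau)=-\int_{-\tau}^0e^{\sigma s}G(s)ds .
\]
By \eqref{fG}, these two expressions give, for every $\vartheta>0$,
\begin{equation}\label{gb}
\langle\xi\rangle^3|g|\lesssim e^{\tau(2\gamma-\mathcal R)\lambda^2}\ \text{ everywhere},\qquad|g|\le C_\vartheta e^{\vartheta\lambda^2}\ \text{ where }\mathcal R\ge\tfrac23\gamma .
\end{equation}
Suppose that $\frac34\gamma\le\mathcal R(\theta)\le4\gamma$. By \eqref{convex}, we can move $\beta$, with $\alpha$ fixed, so that $\mathcal R$ increases until it reaches $4\gamma$. This segment has length less than $\pi$. There is $\rho>0$, independent of $\theta$ and $\xi_2$, with the following properties. On the $\rho$-neighborhood of the segment, $\mathcal R\ge\frac23\gamma$ and $\lambda$ is comparable to its value at $\theta$. On the disc of radius $\rho$ around the endpoint, $\mathcal R\ge3\gamma$. The two-constants theorem and \eqref{gb} give
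\[
\log|g(\theta)|\le-c\lambda^2+C\vartheta\lambda^2+C_\vartheta,
\]
where $c,C>0$ do not depend on $\vartheta$, $\theta$, or $\xi_2$. We fix $\vartheta<c/(2C)$ and recall that $|\xi|\lesssim\lambda$ in this range. Where $\mathcal R\ge4\gamma$ we use the first bound of \eqref{gb}. Altogether, there is $\tau'\in(0,\tau)$ such that
\[
\langle\xi\rangle^3|g|\lesssim e^{-\tau'\re\sigma}\qquad\text{where }\mathcal R\ge\tfrac34\gamma .
\]
On this set the first term of \eqref{forw}, which is $e^{-\sigma t}g$, is $O(\langle\xi\rangle^{-3})$ for $|t|\le\tau'$. We use \eqref{forw} there and \eqref{back} elsewhere. By \eqref{Gb}, $\langle\xi\rangle^3|f(t)|\le C_\vartheta e^{(\vartheta+\frac34\gamma|t|)\lambda^2}$ for $|t|\le\tau'$ and every $\vartheta>0$. We conclude by \eqref{inv}.
\end{proof}

The improvement in Proposition \ref{PA} costs a large part of the time interval. Once the quadratic coefficient is small, it can be improved much more cheaply.

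\begin{proposition}\label{PB}
There are $C_1$ and $C_2$ with the following property. Let $K\ge3$, $0<\gamma\le\frac1{16}$, and $C_1\gamma<\tau\le\frac14$. Suppose that $\Psi(\lambda,t)\le K\lambda+\gamma\lambda^2$ for $\lambda\ge1$ and $t\in[-\tau,0]$. Then
\[
\Psi(\lambda,t)\le(K+C_2\gamma^{\frac14})\lambda+\tfrac34\gamma\lambda^2\qquad\text{for }\lambda\ge1,\ t\in[-\tau+C_1\gamma,0].
\]
\end{proposition}

\begin{proof}
If $\lambda\le\gamma^{-1/2}$, then $\gamma\lambda^2\le\gamma^{1/4}\lambda$ and there is nothing to prove. So let $\lambda\ge\gamma^{-1/2}\ge4$.

Choose $\rho>0$ so that $\lambda^2$ differs by a factor of at most $\frac{21}{20}$ from its central value on every disc of radius $\rho$ whose center satisfies $0\le\mathcal R\le1$. By \eqref{convex}, for fixed $\alpha$ the set of $\beta$ with $|\mathcal R|\le\varepsilon_1$ has measure $O(\varepsilon_1^{1/2})$. We may therefore fix $\varepsilon_1\in(0,1)$ so that $E\triangleq\{0<\mathcal R<\varepsilon_1\}$ fills at most $\frac1{50}$ of each such disc. Set $C_1\triangleq2/\varepsilon_1$.

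Let $t\ge-\tau+C_1\gamma$. We use \eqref{back} where $\mathcal R\le0$ and \eqref{forw} where $\mathcal R\ge\varepsilon_1$. In the latter case $|e^{-\sigma(t+\tau)}|\le e^{-2\gamma\lambda^2}$. On $E$ we only use \eqref{fb}. Thus, wherever $\im\kappa\ge2$,
\begin{equation}\label{sub}
\log(\langle\xi\rangle^3|f(t)|)\le K\lambda+\tfrac23(1+\mathbf 1_E)\gamma\lambda^2+C\log\lambda .
\end{equation}
At a point of $E$, we average \eqref{sub} over the disc of radius $\rho$. The function $\log|f|$ is subharmonic. The function $K\lambda=K\im\kappa$ is harmonic, so that it suffers no loss. Since $|\xi|\lesssim\lambda$ on $E$ and $\frac23\cdot\frac{51}{50}\cdot\frac{21}{20}<\frac34$, we obtain
\[
\log(\langle\xi\rangle^3|f(t)|)\le K\lambda+\tfrac34\gamma\lambda^2+C\log\lambda
\]
both on and off $E$. Because $\log\lambda\le\lambda^{1/2}\le\gamma^{1/4}\lambda$, the claim follows from \eqref{inv}.
\end{proof}

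We apply Proposition \ref{PA} with $\gamma_\ast\le\min\{\frac14,\frac1{8C_1}\}$, and then Proposition \ref{PB} repeatedly with $\gamma_n=(\frac34)^n\gamma_\ast\tau$. The total loss of time is $C_1\sum_n\gamma_n\le\frac\tau2$, and $\sum_n\gamma_n^{1/4}<\infty$. Hence there is $K_\infty$ such that $\Psi(\lambda,t)\le K_\infty\lambda$ for all $\lambda\ge1$ and $t\in[-\frac\tau2,0]$. Letting $\lambda\to\infty$, we conclude that $h=0$ on $\{x_1>K_\infty\}\times[-\frac\tau2,0]$. This proves Theorem \ref{T4}.

\section{Appendix: Proof of Proposition \ref{Peps}}

Since $\Lambda\ge2$, absolute constants may be absorbed into powers of $\Lambda$. We first prove one step of decay. Suppose that $|m|\le2\Lambda$ and that $h\triangleq B-m$ satisfies
\begin{equation}\label{step}
\norm{h}_{L^4(Q_1)}\le Y\le2\varepsilon,\qquad\delta\le\varepsilon Y .
\end{equation}
Let $g$ solve
\[
\partial_tg-\Delta g+\mathcal L_mg=\nabla\times\big(\mathbf 1_{Q_1}v\times B-\dv(\mathbf 1_{Q_1}h\otimes h)\big),\qquad g|_{t=-1}=0,
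\]
on the whole plane. The symbol of $\mathcal L_m$ is skew-Hermitian. Plancherel's theorem and Young's inequality in time therefore give $\norm{g}_{L^2_{t,x}}\lesssim Y^2+\Lambda\delta\lesssim\Lambda\varepsilon Y$.

By \eqref{lin}, $w\triangleq h-g$ solves the homogeneous equation on $Q_1$, and so do its derivatives. Each application of the local energy inequality for this equation costs a factor $C\Lambda$. Hence $|w|+|\nabla_{x,t}w|\le\Lambda^CY$ on $Q_{1/2}$ by Sobolev embedding. Let $m_1\triangleq m+w(0,0)$ and $\theta\le\frac14$. Then
\begin{align*}
\theta^{-2}\norm{B-m_1}_{L^2(Q_{2\theta})}&\le\Lambda^C(\theta+\theta^{-2}\varepsilon)Y,\\
\theta^{-1}\norm{B-m_1}_{L^4(Q_{2\theta})}&\le\Lambda^C\theta^{-1}Y .
\end{align*}
We insert these bounds into \eqref{lei} on $Q_{2\theta}$, using $|B|\le|m_1|+|B-m_1|$. The result is
\[
\theta^{-1}\norm{B-m_1}_{L^4(Q_\theta)}\le\Lambda^{C_0}(\theta+\theta^{-2}\varepsilon)Y
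\]
with an absolute $C_0$. We choose $\theta\triangleq\Lambda^{-2C_0-2}$, and then $N$ so large that the right side is at most $\theta^{1/2}Y$.

Rescaling by $\theta$ also multiplies $\delta$ by $\theta^{1/2}$, so \eqref{step} holds again with $\theta^{1/2}Y$ in place of $Y$. The successive constants $m_1,m_2,\dots$ stay within $\Lambda^C\varepsilon\le1$ of the original $m$. We can therefore iterate, starting from the cylinder of radius $\frac12$ around any point of $Q_{1/2}$. The $L^4$-mean oscillation of $B$ on cylinders of radius $r\le\frac12$ around such points is then at most $\Lambda^C\varepsilon r^{1/2}$, with $C$ independent of $N$. Campanato's characterization of H\"older spaces completes the proof, after increasing $N$.

\section{Appendix: Proof of Proposition \ref{Pan}}

Consider the linear system
\[
\partial_tw-\Delta w+\nabla\times((\nabla\times w)\times B)=\nabla\times g .
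\]
It is in divergence form, has H\"older continuous coefficients, and its quadratic form is $|\nabla w|^2$. Set $|w|_{l,s}\triangleq\sup_{Q_s}|w|+l^{1/2}[w]_{C^{1/2}(Q_s)}$. The interior Schauder estimate for parabolic systems (e.g., \cite{S96}) reads
\begin{equation}\label{sch}
|\nabla w|_{l,s-l}\lesssim l^{-1}\sup_{Q_s}|w|+|g|_{l,s}\qquad\text{for }0<l<s\le2 .
\end{equation}
Applied to $B$ and successively to difference quotients of its derivatives, it gives smoothness with the stated dependence of the bounds.

For analyticity, let
\[
M_n\triangleq\max_{|\alpha|=n}\sup_{0<\rho<1}\rho^{n-1}|\partial_x^\alpha B|_{\rho/n,1-\rho},\qquad n\ge1 .
\]
The function $w=\partial_x^\alpha B$ solves the system above with $g=-\sum_{0<\beta\le\alpha}\binom\alpha\beta\partial_x^{\alpha-\beta}J\times\partial_x^\beta B$. We apply \eqref{sch} with $l=\rho/(n+1)$ and $s=1-\rho+l$. Since $(1+\frac1n)^n\le e$,
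\[
M_{n+1}\lesssim nM_n+\sum_{k=1}^n\binom nkM_kM_{n+1-k}.
\]
Hence $c_n\triangleq M_n/(n-1)!$ satisfies $c_{n+1}\lesssim c_n+\sum_{k=1}^nc_kc_{n+1-k}$. Comparison with the Catalan recursion gives $c_n\le C^n$. Thus $|\partial_x^\alpha B|\le C^{|\alpha|}|\alpha|!$ on $\overline{Q_{1/2}}$ for $\alpha\ne0$, and $B(\cdot,0)$ is real-analytic on $D_{1/2}$.

\end{document}
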